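\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Furedi}{F\"{u}redi}
\newcommand{\Turan}{Tur\'{a}n}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bu}{\bullet}
\newcommand{\wt}[1]{\|#1\|_1}

\title{A Forbidden 0--1 Matrix with Extremal Function\\ Strictly Between $n$ and $n\alpha(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extremal function $\Ex(P,n)$ of a 0--1 pattern $P$ is the largest number of 1s in an $n\times n$ matrix that avoids $P$. A central problem, going back to \Furedi{} and Hajnal~\cite{FH92}, is to understand what makes a pattern nonlinear. The weakest known cause is the Hart--Sharir construction of Davenport--Schinzel sequences~\cite{HS86}, and every pattern known to be nonlinear has $\Ex(P,n)=\Omega(n\alpha(n))$, where $\alpha$ is the inverse-Ackermann function. Pettie and Tardos~\cite{PT25} asked whether an extremal function can be $\omega(n)$ but $o(n\alpha(n))$.

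We show that it can. We give an acyclic $8\times 7$ pattern $P$ with nine 1s for which
\[
\Ex(P,n)=\Theta(n\alpha^*(n)),
\]
where $\alpha^*(n)$ is the number of times $\alpha$ must be applied to reduce $n$ to 1. Thus $\Ex(P,n)/n$ is unbounded, yet grows more slowly than each of $\alpha(n),\alpha(\alpha(n)),\alpha(\alpha(\alpha(n))),\ldots$
\end{abstract}

\section{Introduction}

Forbidden 0--1 matrices are an ordered version of bipartite \Turan{} theory and a two-dimensional relative of Davenport--Schinzel sequences. Many of their applications use patterns whose extremal functions are linear or very nearly so. Examples include the proof of the Stanley--Wilf conjecture~\cite{MT04}, permutation pattern matching~\cite{GM14}, and the analysis of search trees and path compression~\cite{Pet10}. The boundary between linear and nonlinear patterns has therefore received a great deal of attention.

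A matrix $A$ \emph{contains} a pattern $X$, written $X\prec A$, if deleting rows and columns of $A$ and changing some 1s to 0s can produce $X$. Otherwise $A$ is \emph{$X$-free}. The \emph{weight} $\wt{A}$ is the number of 1s in $A$, and
\[
\Ex(X,n,m)=\max\{\wt{A} \mid A\in\{0,1\}^{n\times m},\ X\nprec A\},
\qquad \Ex(X,n)=\Ex(X,n,n).
\]
A pattern is \emph{linear} if $\Ex(X,n)=O(n)$. Linear patterns must be \emph{acyclic}, that is, they must be bipartite adjacency matrices of forests.

We now know a good deal about how \emph{large} the extremal function of an acyclic pattern can be. Pettie and Tardos proved lower bounds of $\Omega(n(\log n/\log\log n)^t)$ for every $t$~\cite{PT24}, and later of $n2^{\Omega(\sqrt{\log n})}$~\cite{PT25}. Gishboliner and Li~\cite{GL26} proved that $n^{1+o(1)}$ is always an upper bound.

This paper is about how \emph{small} a nonlinear extremal function can be. Hart and Sharir~\cite{HS86} discovered that Davenport--Schinzel sequences of order 3 have maximum length $\Theta(n\alpha(n))$. \Furedi{} and Hajnal~\cite{FH92} carried this over to matrices, where it is the extremal function of both
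\[
Q_3=\left(\begin{array}{cccc}\bu&&\bu&\\&\bu&&\bu\end{array}\right)
\qquad\text{and}\qquad
Q_3'=\left(\begin{array}{cccc}\bu&&&\\&&\bu&\\&\bu&&\bu\end{array}\right).
\]
No pattern with a smaller nonlinear extremal function has appeared in the literature since. There is none of weight at most 4~\cite{FH92,Tar05}, and Geneson and Pettie~\cite{GP26} recently showed that there is none of weight 5. Their paper also lists the sharp bounds known to date, and adds $\Theta(n\log n/\log\log n)$ to the list. Pettie and Tardos~\cite{PT24} observed that just two constructions, of weights $\Theta(n\alpha(n))$ and $\Theta(n\log n)$, witness the nonlinearity of all known nonlinear patterns. In~\cite{PT25} they asked whether some pattern has extremal function $\omega(n)$ but $o(n\alpha(n))$. The evidence is compatible with each of the following statements, listed from strongest to weakest.
\begin{description}
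\item[Two Witnesses.] Up to symmetry, every nonlinear pattern is avoided by one of these two constructions.
\item[Ackermann Gap.] Every nonlinear $X$ has $\Ex(X,n)=\Omega(n\alpha(n))$.
\item[Iterated Gap.] Every nonlinear $X$ has $\Ex(X,n)=\Omega(n\alpha^{(k)}(n))$ for some $k=k(X)$, where $\alpha^{(k)}$ is the $k$-fold composition of $\alpha$.
\end{description}

\subsection{New Result}

We refute all three statements. Define Ackermann's hierarchy by
\[
a_1(j)=2^j,\qquad a_{k+1}(0)=1,\qquad a_{k+1}(j+1)=a_k(a_{k+1}(j)),
\]
and let
\[
\alpha(n)=\min\{k\geq1 \mid a_k(k)\geq n\},\qquad
\alpha^*(n)=\min\{i\geq0\mid \alpha^{(i)}(n)=1\}.
\]
So $\alpha^*$ is to $\alpha$ what $\log^*$ is to $\log$. Our pattern is shown below, together with names for its 1s.
\[
P=\left(\begin{array}{ccccccc}
&&&\bu&\bu&&\\
&&&&&&\bu\\
&\bu&&&&&\\
&&&&&\bu&\\
&&\bu&&&&\\
&&\bu&&&&\\
\bu&&&&&&\\
&&\bu&&&&
\end{array}\right)
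=\left(\begin{array}{ccccccc}
&&&h&h'&&\\
&&&&&&w\\
&e&&&&&\\
&&&&&u&\\
&&v_1&&&&\\
&&v_2&&&&\\
p&&&&&&\\
&&v_3&&&&
\end{array}\right)
\]

\begin{theorem}\label{thm:main}
$\Ex(P,n)=\Theta(n\alpha^*(n))$.
\end{theorem}

In particular, $P$ is nonlinear although it occurs in \emph{every} sufficiently large matrix as dense as the Hart--Sharir construction. It also follows that $P$ contains a minimal nonlinear pattern whose extremal function is $O(n\alpha^*(n))$.

The lower bound uses an entire Hart--Sharir sequence to raise the weight of every column by one. The 1s $v_1,v_2,p,v_3$ force one copy of the previous matrix to lie below $e$, and the pair $h,h'$ keeps $u$ and $w$ out of that copy. An occurrence of $P$ then yields a forbidden alternation in the sequence.

The upper bound is the main difficulty, since the usual Davenport--Schinzel recurrences lose factors that grow with $\alpha(n)$. We arrange for these losses to fall on one dimension only. We first prove that $\Ex(P,n,m)\leq 14m+\gamma n$, where $\gamma$ is an elementary function of $\alpha(n+m)$. We then show that consecutive rows of a $P$-free matrix can be merged while retaining a bound of this form. Merging enough rows at a time cancels the factor $\gamma$, and leaves subproblems whose height is an elementary function of $\alpha(n)$. This recursion has depth $O(\alpha^*(n))$.

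\subsection{Organization}

Section~\ref{sect:construction} gives the construction and shows that it avoids $P$. Section~\ref{sect:auxiliary} analyzes several auxiliary patterns. Section~\ref{sect:upper} proves the upper bound and Theorem~\ref{thm:main}. Section~\ref{sect:conclusion} lists some open problems.

Throughout we use the standard facts that $\alpha(n+1)\leq\alpha(n)+1$, that $\alpha(2^n)\leq\alpha(n)+O(1)$, and that $F(\alpha(n))=o(n)$ whenever $F$ is an exponential tower of fixed height.

\section{A Construction of Barely Superlinear Matrices}\label{sect:construction}

A sequence is \emph{$ababa$-free} if it has no subsequence $a,b,a,b,a$ with $a\neq b$. A \emph{block} is a contiguous part of a sequence whose symbols are distinct.

\begin{theorem}[Hart and Sharir~\cite{HS86}]\label{thm:HS}
There is a constant $c>0$ such that for every $N$, some $ababa$-free sequence over at most $N$ symbols, with no two adjacent symbols equal, has length at least $cN\alpha(N)$.
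\end{theorem}

\begin{lemma}\label{lem:sequence}
For every $K\geq1$ there are $N\geq2$ with $\alpha(N)=O(K)$ and an $ababa$-free sequence $\sigma$ over $\{1,\ldots,N\}$ with the following properties.
\begin{enumerate}
\item Every symbol occurs exactly $K+1$ times.
\item The first occurrences of the symbols are in increasing order.
\item $\sigma$ is a concatenation of at most $4N$ blocks, and the last occurrence of each symbol ends a block.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\geq2$ be least such that $c\alpha(N)\geq2(K+1)$. Take the sequence of Theorem~\ref{thm:HS} and number its symbols by first occurrence. If $a$ is immediately followed by $b>a$, then this is the last $a$ or the first $b$, for otherwise we obtain $ababa$. The sequence therefore splits into at most $2N+1$ decreasing blocks.

Divide the occurrences of each symbol into sets of $K+1$ consecutive occurrences, with at most $K$ left over. There are at least $N$ such sets in all. Keep $N$ of them, make each a new symbol, and delete everything else. Two sets from the same old symbol do not interleave, so the result is still $ababa$-free. Finally, renumber the symbols by first occurrence and cut the blocks after each last occurrence.
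\end{proof}

We define matrices $A_1,A_2,\ldots$, starting with $A_1=(1)$. Suppose $A_j$ has $r_j$ rows and $K_j$ columns, and take $N,\sigma$ from Lemma~\ref{lem:sequence} with $K=K_j$. The columns of $A_{j+1}$ form $N$ consecutive \emph{strips} of width $K_j$, one for each symbol. Its rows are generated from top to bottom by doing the following for each block of $\sigma$, in order.
\begin{enumerate}
\item Append one \emph{global} row. It has a 1 in the $i$th column of strip $a$ if the block contains the $i$th occurrence of $a$, where $i\leq K_j$.
\item If the block ends with the last occurrence of $a$, append $r_j$ rows that have a copy of $A_j$ in strip $a$ and are zero elsewhere. We call this copy \emph{box $a$}.
\end{enumerate}
Every column has exactly one 1 in a global row, and it is the top 1 of that column.

\begin{lemma}\label{lem:size}
$\wt{A_j}=jK_j$, $r_j\leq9K_j$, and $\alpha^*(K_j)\leq2j+O(1)$.
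\end{lemma}

\begin{proof}
Every column of $A_j$ has weight $j$. We have $K_{j+1}=NK_j\geq2K_j$ and $r_{j+1}\leq Nr_j+4N$. Hence $r_{j+1}/K_{j+1}\leq r_j/K_j+4/K_j$, and summing gives $r_j/K_j\leq9$. Lastly $\alpha(K_{j+1})=O(K_j)$, so $\alpha(\alpha(K_{j+1}))\leq K_j$ for all large $j$.
\end{proof}

\begin{lemma}\label{lem:avoids}
Every $A_j$ is $P$-free.
\end{lemma}

\begin{proof}
Suppose $A_j$ is $P$-free but $P$ occurs in $A_{j+1}$. Map each global 1 to the occurrence in $\sigma$ that created it, and each 1 of box $a$ to the last occurrence of $a$. If one 1 is strictly above another and they are not in the same box, then their images appear in the same order in $\sigma$.

Let $v_1,v_2,v_3$ lie in strip $a$. Neither $v_2$ nor $v_3$ is the top 1 of its column, so both are in box $a$. So is $p$, whose row is between theirs. It follows that $e$ is in strip $a$.

The row of $h,h'$ is not a row of box $a$, or else the whole occurrence would be in that box. This row therefore has at most one 1 in strip $a$, which puts $h'$ to the right of strip $a$. Thus $u$ and $w$ lie in strips $b$ and $b'$ with $a<b\leq b'$. Since $u$ is above $v_2$ and outside box $a$, it is above the entire box. Hence so is $e$, which must be global.

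The images of $w,e,u,v_2$ now form a subsequence $b',a,b,a$ of $\sigma$. The first $b$ comes no later than the first $b'$, and the first $a$ comes earlier still. So $\sigma$ contains $ababa$, a contradiction.
\end{proof}

\section{Auxiliary Forbidden Patterns}\label{sect:auxiliary}

Call a nondecreasing function $g:\mathbb{Z}^+\to\mathbb{Z}^+$ \emph{tame} if $g(n)\leq F(\alpha(n))$ for an exponential tower $F$ of fixed height. Tame functions are closed under sums, products, raising to the power $\alpha(n)$, and polynomial changes of the argument. Every tame $g$ satisfies
\begin{equation}\label{eq:twice}
g(g(n))\leq\alpha(n)\qquad\text{for all large $n$,}
\end{equation}
because $g(g(n))\leq F(\alpha(\alpha(n))+O(1))$. A pattern $X$ is \emph{tame} if $\Ex(X,n,m)\leq(n+m)\cdot g(n+m)$ for some tame $g$. We need two known results, each of which also applies to transposed patterns.

\begin{theorem}[Klazar~\cite{Kla92}; see Keszegh~\cite{Kes09}]\label{thm:light}
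If every column of $X$ has exactly one 1, then $\Ex(X,n)\leq n2^{\alpha(n)^{O(1)}}$. In particular $X$ is tame.
\end{theorem}

\begin{theorem}[Geneson~\cite{Gen09}]\label{thm:Geneson}
If $X$ is obtained from a permutation matrix by replacing each column with one or more adjacent copies of itself, then $\Ex(X,n,m)=O(n+m)$.
\end{theorem}

A \emph{strip} is an interval of columns and a \emph{slab} is an interval of rows. To \emph{contract} a strip or slab is to replace it by the bitwise OR of its members. An occurrence of a pattern in a contracted matrix lifts to the original matrix, except that 1s sharing a contracted column (or row) may no longer be aligned.

Let $P'$ be $P$ without its last row, and define
\[
W=\left(\begin{array}{ccccc}
&h&h'&&\\
&&&&w\\
e&&&&\\
&&&u&
\end{array}\right)
\qquad
R=\left(\begin{array}{ccccccc}
&&&h&h'&&\\
&&&&&&w\\
&e&&&&&\\
&&&&&u&\\
&&v&&&&\\
p&&v'&&&&
\end{array}\right)
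\]
\[
Y=\left(\begin{array}{cccc}
&e&&e'\\
&&v&\\
p&&v'&
\end{array}\right)
\qquad
Z=\left(\begin{array}{cccc}
&e&&e'\\
&&v_1&\\
&&v_2&\\
p&&v'&\\
&&v_3&
\end{array}\right).
\]
For $3\leq i\leq7$, let $R_i$ consist of the first $i$ columns of $R$. It keeps all six rows, including those that become zero. The pattern $W$ is linear by Theorem~\ref{thm:Geneson}.

\subsection{Two Linear Patterns}

\begin{lemma}\label{lem:linear}
$\Ex(P',n,m)$ and $\Ex(R_3,n,m)$ are $O(n+m)$.
\end{lemma}

\begin{proof}
\underline{The pattern $P'$.}
Let $M$ be $P'$-free. If a 1 $x$ is not last in its row, let $x^+$ be the next 1 in that row. Call $x$ \emph{guarded} if there are 1s $y_1,y_2,y_3,q$, in successively lower rows below $x$, such that $q$ is left of $x$ and $y_1,y_2,y_3$ share a column that is right of $x$ but not right of $x^+$. Otherwise call $x$ \emph{unguarded}. By Theorem~\ref{thm:Geneson} it suffices to show that the guarded 1s avoid $D_1$ and the unguarded 1s avoid $D_2$.
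\[
\arraycolsep=3.5pt
D_1=\left(\begin{array}{ccccccccc}
&&&&h&h'&&&\\
&&&&&&&&w\\
&e&&&&&&&\\
&&&&&&u&&\\
&&x&x'&&&&&\\
&&&&&&&u'&\\
p&&&&&&&&
\end{array}\right)
\qquad
D_2=\left(\begin{array}{ccccccc}
&&&h&&&\\
&&&&&&w\\
&e&&&&&\\
&&&&&u&\\
&&v_1&&&&\\
&&v_2&&&&\\
&&&&y_1&&\\
&&&&y_2&&\\
&&&&y_3&&\\
p&&&&&&
\end{array}\right)
\]
Given a guarded occurrence of $D_1$, take $y_1,y_2,y_3,q$ guarding $x$. The column of $y_1,y_2,y_3$ is not right of $x'$, so it is left of $h$. If $y_2$ is strictly above $p$, then $h,h',w,e,u,y_1,y_2,p$ form $P'$. Otherwise $y_2$ is strictly below $u'$, and $h,h',w,x,u',y_2,y_3,q$ form $P'$.

Given an unguarded occurrence of $D_2$, the 1 $h^+$ must be left of $y_1$, since otherwise $y_1,y_2,y_3,p$ would guard $h$. Then $h,h^+,w,e,u,v_1,v_2,p$ form $P'$.

\underline{The pattern $R_3$.}
We adapt a charging argument of Tardos~\cite{Tar05}. Take an $R_3$-free matrix and delete its first two rows, losing at most $2m$ 1s. Let $\tp(j)$ be the first remaining row with a 1 in column $j$, or $\infty$ if there is none. All but $2n+2m$ of the remaining 1s $(i,j)$ have two predecessors in their column and two in their row. Let the nearest ones be in rows $i''<i'<i$ and columns $j''<j'<j$, respectively.

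No column in $[j',j)$ has a 1 above row $i''$, as that 1 would form $R_3$ with $(i',j),(i,j''),(i,j)$. Let $j^*$ be the rightmost column of $[j',j)$ among those minimizing $\tp$. Then
\[
\tp(j)\leq i''\leq\tp(j^*)\leq i.
\]
So $j$ is the first column right of $j^*$ with $\tp(j)\leq\tp(j^*)$, and $(i,j)$ is one of the first three 1s of column $j$ from row $\tp(j^*)$ onward. Each $j^*$ thus accounts for at most three 1s.
\end{proof}

\subsection{Occurrences of $W$ That Avoid Stops}

To extend an occurrence of $W$ to one of $P$ we must control how far $u$ lies below $e$. The next lemma provides this control.

\begin{lemma}\label{lem:stops}
There is a tame $g_0$ with the following property. Let $M$ be an $n\times m$ matrix in which $z$ of the 1s are designated as \emph{stops}. If $\wt{M}>(n+m+z)\cdot g_0(n+m)$, then $M$ has an occurrence of $W$ such that the column of $e$ has no stop from the row of $e$ to the row of $u$, inclusive.
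\end{lemma}

\begin{proof}
Scan the rows from top to bottom, maintaining a partition of the columns into strips. Initially there is one strip. As long as some strip contains four or more 1s of the current row, split it into two strips, each containing at least two of them. The strips present after these splits are \emph{active} in that row. Fewer than $2m$ strips are ever created. Each is active in an interval of rows, and has at most three 1s in any of these rows. Every strip other than the initial one has two 1s in the row that created it.

Cut the active interval of each strip after every row in which the strip contains a stop. Call the resulting parts \emph{episodes}; there are at most $2m+z$ of them. Form a matrix $M'$ with the rows of $M$ and one column per episode, ordered by the left ends of their strips, with ties broken arbitrarily. It has a 1 when the row belongs to the episode and has a 1 in its strip. Then $\wt{M'}\geq\wt{M}/3$.

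Since $z\leq nm$, Theorem~\ref{thm:light} lets us choose a tame $g_0$ so that $M'$ must contain the $12\times4$ pattern made of three $4\times4$ identity matrices stacked vertically. Let it occur in rows $i_1<\cdots<i_{12}$. Its four episodes all include rows $i_4$ through $i_9$, so their strips $G_1,G_2,G_3,G_4$ are disjoint and in left-to-right order. In particular $G_2$ is not the initial strip, and has two 1s $h,h'$ in a row no lower than $i_2$. Take $w$ in $G_4$ and row $i_4$, $e$ in $G_1$ and row $i_5$, and $u$ in $G_3$ and row $i_7$. The episode of $G_1$ continues to row $i_9$, so $G_1$ has no stop in rows $i_5$ through $i_7$.
\end{proof}

\subsection{Two Tame Patterns}

The next proof follows the usual Davenport--Schinzel recursion~\cite{HS86,Niv10}. The extra work is to keep $v$ and $v'$ aligned when strips are contracted. The pattern $Y$ is a reflection of the pattern $\hat Q_3$ of Geneson and Pettie~\cite{GP26}, who proved the sharp bound $\Ex(Y,n)=\Theta(n\alpha(n))$. We include it because the proof for $R$ covers it as well.

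\begin{lemma}\label{lem:tame}
$R$ and $Y$ are tame.
\end{lemma}

\begin{proof}
We treat $X=R_4,R_5,R_6,R_7,Y$ in turn. The first and last columns of $X$ each have a single 1, and deleting either one leaves a tame pattern. Indeed, deleting the last column leaves $R_{i-1}$ if $X=R_i$, and a subpattern of $R_3$ if $X=Y$. Deleting the first column of $R_i$ leaves a subpattern of $P'$. In a matrix that avoids $Y$ without its first column, every 1 is first or last in its row, or is one of the last two in its column.

Fix $N$ and consider only matrices with $n,m\leq N$. Choose a tame $\gamma=\gamma(N)\geq g_0(2N)$ so that both shortened patterns have extremal function at most $\gamma\cdot(n+m)$ in this range.

\medskip\noindent
\textbf{Claim.} \emph{Let $M$ be an $X$-free $n\times m$ matrix whose columns are partitioned into $b$ strips. If every row has 1s in at least two strips, then}
\begin{equation}\label{eq:claim}
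\wt{M}\leq2\gamma\Ex(X,n,b)+12\gamma^2(n+m).
\end{equation}

A \emph{segment} is the set of 1s of one row in one strip, if nonempty. It is \emph{long} if it has at least $2\gamma$ 1s. In a strip of width $m'$, consider the long segments whose rows have a 1 in an earlier strip. Together they avoid $X$ without its first column. If there are $q$ of them, with total weight $\omega$, then $\omega\leq\gamma\cdot(q+m')\leq\omega/2+\gamma m'$. The same holds for those whose rows have a 1 in a later strip. Thus all long segments together have weight at most $4\gamma m$.

It remains to count the segments. Choose one 1, the \emph{representative}, from each segment that is not first in its row. A representative $x$ is \emph{overtaken} by column $j$ if $j$ is in the same strip, is right of $x$, and has two representatives below $x$. The last two representatives of column $j$ can then serve as $v,v'$, and the row of $v'$ has a 1 $p$ to the left of the strip.

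We show that at most $2\gamma\cdot(n+m)$ representatives are overtaken. If $X=Y$, an overtaken representative must be in the last segment of its row, so there are at most $n$. Suppose $X=R_i$. Keep only the overtaken representatives and contract the strips. For each column $j$ of $M$ with at least two representatives, let $y_j$ be the row of the second to last. In the contracted column containing $j$, designate the lowest 1 strictly above row $y_j$ as a stop, if there is such a 1. There are at most $m$ stops. If the weight exceeds $2\gamma\cdot(n+m)$, we get an occurrence of $W$ as in Lemma~\ref{lem:stops}, which lifts to $M$. Let $j$ overtake $e$. The stop designated for $j$ is no higher than $e$, so it is below $u$, and hence so is row $y_j$. Adding $v,v',p$ gives $R\prec M$, a contradiction.

Now discard the overtaken representatives. From each column also discard the bottom representative, and the top one among those not overtaken. We show that contracting the surviving representatives gives an $X$-free matrix. Suppose $X$ occurs in it, and let $v,v'$ come from survivors $x,x'$ of one strip. The occurrence lifts to $M$ provided the column of $x'$ has a 1 that is above $x'$ but not above $x$. This is clear if $x$ and $x'$ share a column. The column of $x'$ cannot be right of $x$, for it contains both $x'$ and a lower representative, and would overtake $x$. If it is left of $x$, let $x''$ be its top representative that is not overtaken. Then $x''$ is above $x'$. It is not above $x$, for then the column of $x$ would overtake it. So the occurrence lifts, a contradiction.

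The number of segments is therefore at most $n+2\gamma\cdot(n+m)+2m+\Ex(X,n,b)$. Multiplying by $2\gamma$ and adding $4\gamma m$ proves~\eqref{eq:claim}.

\medskip
Put $c_0=2$ and $c_k=4\gamma c_{k-1}+12\gamma^2$, so that $c_k\leq(16\gamma^2)^{k+1}$. We prove by induction on $k\geq1$, and then on $j\geq0$, that
\[
\Ex(X,n,m)\leq c_k(n+jm)\qquad\text{whenever $n,m\leq N$ and $m\leq a_k(j)$.}
\]
If $j=0$ then $m=1$ and this is trivial. Otherwise let $t=a_k(j-1)$. We may assume $m>t$. Partition the columns into $b=\lceil m/t\rceil\leq2m/t$ strips of width at most $t$, and let $n'$ rows have 1s in two or more strips. By induction on $j$ the other rows have total weight at most $c_k(n-n'+(j-1)m)$. We also have $\Ex(X,n',b)\leq2c_{k-1}(n'+m)$. For $k=1$ this holds because $b\leq2$. For $k>1$ it follows by induction on $k$, since $b\leq a_{k-1}(t)$ and $tb\leq2m$. By~\eqref{eq:claim} the $n'$ rows have weight at most $c_k(n'+m)$, which completes the induction.

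Taking $k=j=\alpha(N)$ shows that $X$ is tame.
\end{proof}

\section{The Upper Bound}\label{sect:upper}

A \emph{cover} of a 1 $e$ consists of 1s $v_1,v_2,p,v_3$, in successively lower rows below $e$, such that $p$ is left of $e$ and $v_1,v_2,v_3$ share a column right of $e$. An occurrence of $P$ is precisely an occurrence of $W$ together with a cover of $e$ that lies below $u$ and left of $h$.

\subsection{An Unbalanced Bound}

The important feature of the following bound is that the coefficient of $m$ is an absolute constant.

\begin{lemma}\label{lem:unbalanced}
There is a tame $g_1$ such that $\Ex(X,n,m)\leq14m+n\cdot g_1(n+m)$ for $X\in\{P,Z\}$.
\end{lemma}

\begin{proof}
Let $M$ be an $X$-free $n\times m$ matrix. By Lemma~\ref{lem:tame} there is an integer $\gamma\geq g_0(n+m)$, tame as a function of $n+m$, such that $\Ex(R,n,b)$ and $\Ex(Y,n,b)$ are at most $\gamma\cdot(n+b)$ for all $b\leq m$. Put
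\[
L=3\gamma,\qquad t=L(6L^8+2).
\]
Divide the 1s of each column into \emph{runs} of 15 consecutive 1s, with at most 14 left over. The \emph{core} of a run is the interval of rows from its 8th 1 to its 11th. Scanning the columns from left to right, close a strip as soon as it contains at least $t$ runs. Fewer than $t$ runs remain after the last strip.

A strip with $r$ runs is \emph{serial} if at least $\max\{L,r/(2t)\}$ of them have pairwise disjoint cores, and is \emph{parallel} otherwise. If $r\geq2t$, then the last column of the strip holds at least $r/2\geq L$ runs, and the strip is serial. So a parallel strip has fewer than $2t$ runs, no $L$ of which have pairwise disjoint cores.

\underline{Serial strips.}
In each serial strip choose runs with disjoint cores as in the definition, and keep only their 10th 1s. Contract these $b$ strips to obtain an $n\times b$ matrix of weight $\omega\geq Lb$. This matrix is $R$-free if $X=P$, and $Y$-free if $X=Z$. Indeed, in any occurrence, $v$ and $v'$ come from runs with disjoint cores, so the entire core of the run of $v'$ is below $v$. Using the 8th, 9th, and 11th 1s of that run as $v_1,v_2,v_3$ gives $X\prec M$. Therefore
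\[
\omega\leq\gamma\cdot(n+b)\leq\gamma n+\omega/3,
\]
and the serial strips contain at most $2t\omega\leq3t\gamma n$ runs.

\underline{Parallel strips.}
The cores in a parallel strip are intervals, no $L$ of them pairwise disjoint, so fewer than $L$ rows suffice to meet them all. Some row $y$ thus lies in at least $6L^8+2$ cores. These belong to distinct columns; let $j$ be the rightmost. Column $j$ has four 1s below row $y$. Each of the other columns has eight 1s in or above row $y$. If the latter 1s occupied fewer than $L$ rows, seven columns would have 1s in the same eight rows, and $M$ would contain $X$. So we can select $L$ 1s of the strip, in distinct rows, all left of column $j$ and none below row $y$.

Set aside the at most $n$ parallel strips that contain the leftmost 1 of some row. In each of the other $b'$ parallel strips, name four 1s of column $j$ below row $y$ as $v_1,v_2,v',v_3$, from top to bottom. The row of $v'$ has a 1 $p$ to the left of the strip. This gives a common cover of the $L$ selected 1s, lying below row $y$.

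Keep only the selected 1s and contract these strips, obtaining an $n\times b'$ matrix of weight $Lb'$. If $X=Z$, none of its rows has two 1s, so $b'\leq n$. If $X=P$, designate the bottom 1 of each column as a stop. In an occurrence of $W$ given by Lemma~\ref{lem:stops}, $u$ would be above the stop in the column of $e$, and hence above the cover of $e$. This would give $P\prec M$. So $Lb'\leq\gamma\cdot(n+2b')$, and again $b'\leq n$. The parallel strips thus contain at most $4tn$ runs.

\smallskip
Altogether $\wt{M}\leq14m+15(t+3t\gamma n+4tn)$, as required.
\end{proof}

\subsection{Contracting Rows}

Contracting slabs can create $P$, because $h$ and $h'$ may come from different rows of a slab. Nonetheless, the contracted matrix obeys a bound like that of Lemma~\ref{lem:unbalanced}.

\begin{lemma}\label{lem:slabs}
There is a tame $g_2$ with the following property. Let $M$ be a $P$-free $n\times m$ matrix whose rows are partitioned into $b$ slabs, and let $B$ be the $b\times m$ matrix obtained by contracting them. Then
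\[
\wt{B}\leq O(n+m)+b\cdot g_2(n+m).
\]
\end{lemma}

\begin{proof}
Let $C_W$ be an integer such that $\Ex(W,n',m')\leq C_W(n'+m')$ for all $n',m'$. Put $\gamma=\max\{C_W,g_1(nm+m)\}$, $K=4\gamma$, and $\omega=\wt{B}$. Divide the 1s of each row of $B$ into \emph{chunks} of $K$ consecutive 1s. There are at most $\omega/K$ chunks, and fewer than $Kb$ 1s are left over.

A chunk determines a rectangle in $M$, consisting of its slab and the columns from its first 1 to its last. The chunk is \emph{thick} if some row of $M$ has two 1s in this rectangle, and \emph{thin} otherwise. A 1 of a chunk is \emph{shielded} if it has a cover in $B$ lying left of the last 1 of the chunk. We count three classes of 1s of $B$, which together include every 1 in a chunk.

\underline{Unshielded 1s.}
Form a matrix with one row for each chunk, containing its unshielded 1s. Order these rows by slab, breaking ties arbitrarily. Suppose $Z$ occurs in this matrix. Then $e,e'$ belong to one chunk, and $v_1$ belongs to another although its column is between theirs. So $v_1$ is in a later slab. The 1s $v_1,v_2,v',v_3$ share a column, so they are in distinct slabs, and $p$ is in the slab of $v'$. Hence $v_1,v_2,p,v_3$ is a cover in $B$ that shields $e$, a contradiction. By Lemma~\ref{lem:unbalanced}, the number of unshielded 1s is at most
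\[
14m+\gamma\omega/K=14m+\omega/4.
\]

\underline{Shielded 1s of thin chunks.}
Fix a slab. For each of its shielded 1s in a thin chunk, pick a corresponding 1 of $M$. Keep only these, and contract the rectangle of each thin chunk to a single column. By thinness no two picked 1s are merged. The result is $W$-free. Indeed, an occurrence of $W$ would lift to $M$, and so would the cover shielding $e$. This cover lies in later slabs, hence below $u$. It lies left of the end of the chunk of $e$, hence left of $h$. We would have $P\prec M$. Summing over the slabs, this class has size at most
\[
C_W(n+\omega/K)\leq C_Wn+\omega/4.
\]

\underline{The 1s of thick chunks.}
Let there be $\omega'$ of these. Sample each column independently with probability $\rho=1/(4K)$. Keep a 1 of a thick chunk if its column is sampled, and no other 1 of this chunk or of the next thick chunk in its row is in a sampled column. Each is kept with probability at least $\rho(1-2K\rho)=\rho/2$.

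Any two kept 1s in the same row have an entire thick chunk strictly between them. The kept 1s are therefore $P$-free: in an occurrence of $P$ we could replace $h,h'$ by two 1s in a single row of $M$, and lift the other 1s to $M$ directly. Applying Lemma~\ref{lem:unbalanced} to the sampled columns and taking expectations gives $\rho\omega'/2\leq14\rho m+\gamma b$, that is,
\[
\omega'\leq28m+8K\gamma b.
\]

Adding up, $\omega\leq\omega/2+C_Wn+42m+(K+8K\gamma)b$. So $\omega\leq2C_Wn+84m+72\gamma^2b$, and $72\gamma^2$ is bounded by a tame function of $n+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, given $n\geq9$, choose $j$ with $9K_j\leq n<9K_{j+1}$. By Lemma~\ref{lem:size}, $j\geq\alpha^*(n)/2-O(1)$. Place $\lfloor n/(9K_j)\rfloor$ copies of $A_j$ along the main diagonal of an $n\times n$ matrix, for a total weight of at least $jn/18$. In an occurrence of $P$, the 1 $w$ is above and right of $p$, so the two would lie in the same copy. They are in the first and last columns of $P$, so the whole occurrence would lie in that copy, contrary to Lemma~\ref{lem:avoids}. Thus $\Ex(P,n)=\Omega(n\alpha^*(n))$.

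For the upper bound, let $\tau(n)=g_2(7n^8)$, a tame function. Let $M$ be a $P$-free $n\times m$ matrix, with $n$ large enough that $\tau(n)<n$. Delete the columns of weight less than 8, losing at most $7m$ 1s. At most $6\binom{n}{8}$ columns remain, since $M$ has no all-1 $8\times7$ submatrix. Partition the rows into $b\leq2n/\tau(n)$ slabs of heights $n_i\leq\tau(n)$. By Lemma~\ref{lem:slabs}, the contracted matrix $B$ has weight $O(n+m)$.

Among the columns with a 1 in slab $i$, let $m_i$ have no 1 in a later slab, and let $m_i'$ be the number of the others. Then $\sum_im_i\leq m$ and $\sum_im_i'\leq\wt{B}$. Within slab $i$ the latter columns are $P'$-free, because a later slab would supply $v_3$. By Lemma~\ref{lem:linear} they contribute $\sum_iO(n_i+m_i')=O(n+m)$ in total. Hence, for an absolute constant $C$,
\[
\wt{M}\leq\sum_{i=1}^b\Ex(P,n_i,m_i)+C(n+m).
\]
Let $f(n)$ be the supremum of $\Ex(P,n',m)/(n'+m)$ over all $n'\leq n$ and all $m$. It is nondecreasing and at most $n$. After enlarging $C$ to handle small $n$, we obtain $f(n)\leq f(\tau(n))+C$ for every $n$. Applying this twice and using~\eqref{eq:twice} gives
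\[
f(n)\leq f(\alpha(n))+2C
\]
for all large $n$. Therefore $f(n)=O(\alpha^*(n))$, and $\Ex(P,n)=O(n\alpha^*(n))$.
\end{proof}

\section{Conclusion and Open Problems}\label{sect:conclusion}

Any characterization of the linear patterns must account for witnesses far sparser than the Hart--Sharir construction. Several questions about this range remain open.

\begin{description}
\item[The Slowest Nonlinearity.] Does every nonlinear pattern have extremal function $\Omega(n\alpha^*(n))$? More generally, is there any unbounded function $f$ such that every nonlinear pattern has extremal function $\Omega(nf(n))$ and some pattern attains this order? We do not see how to iterate our construction to reach $n\alpha^{**}(n)$ with a single pattern.

\item[Finitely Many Witnesses.] Pettie and Tardos~\cite{PT24} suggested that finitely many constructions might witness the nonlinearity of all nonlinear patterns. This remains possible, but by Theorem~\ref{thm:main} one of them would have to have weight $O(n\alpha^*(n))$.

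\item[Small Patterns.] By~\cite{GP26} and Theorem~\ref{thm:main}, the least weight of a nonlinear pattern with extremal function $o(n\alpha(n))$ is between 6 and 9. What is its value? Is $P$ itself a minimal nonlinear pattern?
\end{description}

\end{document}
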